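\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mean}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ar}{\mathbin{\square}}

\begin{document}

\title[Weak amenability of the second dual]{A Banach algebra with a weakly
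amenable second dual need not be weakly amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a Banach algebra, and give its second dual $A^{**}$ an Arens
product. If $A^{**}$ is amenable, then so is $A$. Whether weak amenability
descends in the same way is a question that goes back to a 1996 paper of
Ghahramani, Loy and Willis. We show that it does not, even for commutative,
semisimple, Arens regular algebras. The example is a real interpolation space
between the continuous functions on the circle and the continuous functions of
bounded variation. Young's integral defines a nonzero derivation from this
algebra into its dual, while all its higher even duals are densely spanned by
elements of square one, and so are weakly amenable. In the positive direction,
averaging over such elements shows that a unital algebra with weakly amenable
second dual has no nonzero derivation into a $C(K)$-module. We also give a
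Banach algebra that is $n$-weakly amenable for $n=1,2,3$ but not for $n=4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra and $X$ a Banach $A$-bimodule. A
\emph{derivation} is a bounded linear map $D:A\to X$ with
\begin{equation}\label{e:leibniz}
D(ab)=a\cdot Db+Da\cdot b\qquad(a,b\in A).
\end{equation}
It is \emph{inner} if $Da=a\cdot x-x\cdot a$ for some $x\in X$. The algebra is
\emph{weakly amenable} if all derivations $A\to A^*$ are inner~\cite{BCD}, and
\emph{$n$-weakly amenable} if all derivations into the $n$th dual $A^{(n)}$
are inner~\cite{DGG}. The second dual $A^{**}$ carries two Arens products, and
$A$ is \emph{Arens regular} if they agree. Unless we say otherwise, $A^{**}$
has the first one.

Amenability of $A^{**}$ implies amenability of $A$~\cite{Go,GLW}. The
corresponding question for weak amenability goes back to Ghahramani, Loy and
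Willis~\cite{GLW}: \emph{if $A^{**}$ is weakly amenable, must $A$ be weakly
amenable?} The answer is known to be positive in each of the following cases:
\begin{enumerate}[(1)]
\item $A$ is a left ideal in $A^{**}$~\cite{GLW};
\item $A$ is a dual Banach algebra~\cite{GL};
\item $A$ is Arens regular and every derivation $A\to A^*$ is weakly
compact~\cite{DRV}.
\end{enumerate}
Further sufficient conditions are given in~\cite{EF,BV}. To our knowledge the
general question has remained open.

We answer it in the negative. Let $\T=\R/\Z$, and let $V$ be the algebra of
continuous functions of bounded variation on $\T$.

\begin{introthm}\label{ti:counter}
The real interpolation space $A=(C(\T),V)_{1/2,\,2}$ is a separable, unital,
Arens regular Banach function algebra. It is not weakly amenable, but $A^{**}$
is weakly amenable. More precisely, $A$ is $n$-weakly amenable exactly when
$n$ is even, whereas each of the algebras $A^{**},A^{(4)},A^{(6)},\dots$ is
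$n$-weakly amenable for every $n\ge1$.
\end{introthm}

It is stated in~\cite{BV} that $n$-weak amenability passes from $A^{**}$ to
$A$ for all $n\ge2$. Theorem~\ref{ti:counter} contradicts this for odd $n$;
see Remark~\ref{r:final}(a).

A related construction appears in a recent paper of Duru, Kitover and
Orhon~\cite{DKO}. They construct an operator that commutes with a commutative
algebra acting on a dual Banach lattice, but not with the weak$^*$ closure of
that algebra. Their argument is organized around the group of
\emph{involutions}, that is, of elements $u$ with $u^2=1$. When the
involutions span a dense subspace, a linear identity can be tested on them.
When they form a bounded abelian group, the identity can be imposed on a
Hahn--Banach extension by averaging over the group.

These two steps have analogues for the Leibniz rule \eqref{e:leibniz}, with $A^{**}$
in the role of the weak$^*$ closure. Here they pull in opposite directions. If
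$A^{**}$ is commutative and spanned by its involutions, then testing on them
shows that no nonzero derivation $A\to A^*$ extends to $A^{**}$. On the other
hand, the averaging of~\cite{DKO} does produce an extension whenever the
module comes from a commutative $C^*$-algebra, and this gives a new positive
result.

\begin{introthm}\label{ti:positive}
Let $A$ be a unital Banach algebra with $A^{**}$ weakly amenable. Let
$\pi:A\to C(K)$ be a continuous unital homomorphism and $X$ a unital Banach
$C(K)$-module, on which $A$ acts on both sides through $\pi$. Then every
derivation $A\to X$ is zero.
\end{introthm}

This rules out $V$, $C^1(\T)$ and the Lipschitz algebra as counterexamples.
In our example the involutions of $A^{**}$ span, and
they act unboundedly on the module that receives the derivation.
Interpolating halfway between $V$ and $C(\T)$ achieves both. The norm becomes
weak enough for step functions to be dense in $A^{**}$, and it stays strong
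enough for $\int h\,dg$ to be a bounded bilinear form.

From~\cite{DKO} we take the averaging argument in the proof of
Theorem~\ref{ti:positive}. The other ingredients are classical. The description of the second
dual of the interpolation space is that of Davis, Figiel, Johnson and
Pe{\l}czy\'nski~\cite{DFJP}. The estimate for $\int h\,dg$ is L.~C.~Young's
idea~\cite{Yo}, in the bilinear interpolation form of Lions and
Peetre~\cite{LP}. Interpolation with functions of bounded variation is studied
in~\cite{BP}, second duals of spaces of bounded $p$-variation in~\cite{Ki}, and
real interpolation of Banach algebras in~\cite{BKR}. We prove the facts on
interpolation that we need.

Section~\ref{s:abstract} gives a general condition under which all higher even
duals of an interpolation algebra are weakly amenable. In
Section~\ref{s:algebra} we verify it for the spaces $(C(\T),V)_{\theta,2}$ and
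construct the derivation; the counterexample follows in
Section~\ref{s:counter}. Section~\ref{s:positive} proves
Theorem~\ref{ti:positive} and the part of Theorem~\ref{ti:counter} on even
$n$, and shows that $\theta=1/2$ is the exact threshold.

Section~\ref{s:triangular} concerns a related question. Dales, Ghahramani and
Gr{\o}nb{\ae}k~\cite{DGG} showed that $(n+2)$-weak amenability implies
$n$-weak amenability, and asked about the converse for $n=1$ and $n=2$.
Zhang~\cite{Zh} gave a counterexample for $n=1$. We give one for $n=2$, using a
module map that sends a functional to one disjoint from it, as in~\cite{DKO}.
We end with two open problems.

\section{Preliminaries}\label{s:prelim}

Scalars are complex, and $B_E$ is the closed unit ball of a Banach space $E$.
We require only that the multiplication of a Banach algebra be bounded, since
none of the notions above changes under an equivalent renorming. General
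references are~\cite{Da} for Banach algebras and~\cite{BL} for interpolation.

\subsection{Second duals and involutions}

Let $X$ be a Banach $A$-bimodule. Write $F,G\in A^{**}$ and $\Phi\in X^{**}$ as
weak$^*$ limits of bounded nets $(a_\alpha)$, $(b_\beta)$ in $A$ and
$(x_\gamma)$ in $X$. The first Arens product and the associated actions are
the iterated weak$^*$ limits
\begin{equation}\label{e:arens}
F\ar G=\lim_\alpha\lim_\beta a_\alpha b_\beta,\qquad
F\cdot\Phi=\lim_\alpha\lim_\gamma a_\alpha\cdot x_\gamma,\qquad
\Phi\cdot F=\lim_\gamma\lim_\alpha x_\gamma\cdot a_\alpha .
\end{equation}
They make $X^{**}$ a Banach $A^{**}$-bimodule~\cite[Section~2.6]{Da}. Taking
iterated limits in \eqref{e:leibniz} shows that the second adjoint of a
derivation $A\to X$ is a derivation $A^{**}\to X^{**}$ for these actions.

A bimodule is \emph{symmetric} if its left and right actions coincide. If $X$
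is symmetric, then
\begin{equation}\label{e:central}
F\cdot x=x\cdot F\qquad(F\in A^{**},\ x\in X),
\end{equation}
but $X^{**}$ need not be a symmetric $A^{**}$-bimodule.

The second adjoint of a bounded homomorphism is a homomorphism for either
Arens product. A commutative $C^*$-algebra $\fC=C(K)$ is Arens regular, and
$\fC^{**}$ is a commutative von Neumann algebra. It contains the bounded Borel
functions on $K$ as a $C^*$-subalgebra.

\begin{lemma}\label{l:invol}
Let $B$ be a commutative unital Banach algebra whose involutions span a dense
subspace. Every derivation from $B$ into a symmetric unital Banach
$B$-bimodule is zero. In particular, $B$ is $n$-weakly amenable for every
$n\ge1$.
\end{lemma}

\begin{proof}
If $D$ is such a derivation, then $D1=2D1$, so $D1=0$. If $u^2=1$, then
$2u\cdot Du=D(u^2)=0$, and multiplication by $u$ gives $Du=0$. Hence $D=0$. The
modules $B^{(n)}$ are symmetric and unital, because duals of such modules are.
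\end{proof}

\subsection{Real interpolation}

By a \emph{pair} $(\fC,V)$ we mean a commutative unital $C^*$-algebra $\fC$
and a linear subspace $V\ni1$ with a complete norm satisfying
$\|g\|\le\|g\|_V$. For $0<t\le1$ and $f\in\fC$ put
\[
K(t,f)=\inf\{\|f-g\|+t\|g\|_V:\ g\in V\}.
\]
This is a norm on $\fC$ with $t\|f\|\le K(t,f)\le\|f\|$. Also
$K(2t,f)\le2K(t,f)$ for $t\le1/2$. For $0<\theta<1$ let
\[
k_n(f)=2^{n\theta}K(2^{-n},f),\qquad
\|f\|_\theta=\Bigl(\sum_{n\ge0}k_n(f)^2\Bigr)^{1/2},
\]
and let $(\fC,V)_{\theta,2}=\{f\in\fC:\ \|f\|_\theta<\infty\}$. Write $\fC_n$
for $\fC$ with the norm $k_n$. The map $f\mapsto(f,f,\dots)$ identifies
$(\fC,V)_{\theta,2}$ isometrically with a closed subspace of
$(\bigoplus_{n\ge0}\fC_n)_{\ell^2}$, so it is a Banach space. Note that
$\|f\|=k_0(f)\le\|f\|_\theta$.

For each $f\in\fC$ and $m\ge0$ we can choose $g_m\in V$ with
\begin{equation}\label{e:gm}
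\|f-g_m\|+2^{-m}\|g_m\|_V\le2K(2^{-m},f).
\end{equation}

\begin{lemma}\label{l:interp}
There is a constant $c$, depending only on $\theta$, such that
\begin{equation}\label{e:holder}
\|g\|_\theta\le c\,\|g\|^{1-\theta}\|g\|_V^{\theta}\qquad(g\in V).
\end{equation}
If $f\in(\fC,V)_{\theta,2}$ and $(g_m)$ satisfies \eqref{e:gm}, then
$\|f-g_m\|_\theta\to0$. In particular, $V$ is dense in $(\fC,V)_{\theta,2}$.
\end{lemma}

\begin{proof}
Let $0\ne g\in V$, and choose $m\ge0$ with $2^m\le\|g\|_V/\|g\|<2^{m+1}$. Use
$k_n(g)\le2^{n\theta}\|g\|$ for $n\le m$ and
$k_n(g)\le2^{-n(1-\theta)}\|g\|_V$ for $n>m$. Summing the two geometric series
gives \eqref{e:holder}.

For the second assertion, \eqref{e:gm} gives
\begin{align*}
k_n(f-g_m)&\le2^{n\theta}\|f-g_m\|\le2\cdot2^{-(m-n)\theta}k_m(f)
&&(n\le m),\\
k_n(f-g_m)&\le k_n(f)+2^{-n(1-\theta)}\|g_m\|_V
\le k_n(f)+2\cdot2^{-(n-m)(1-\theta)}k_m(f)&&(n>m).
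\end{align*}
So $\|f-g_m\|_\theta$ is at most $(\sum_{n>m}k_n(f)^2)^{1/2}$ plus a constant
multiple of $k_m(f)$. Both terms tend to $0$.
\end{proof}

Let $\widetilde V\subseteq\fC^{**}$ be the image of $V^{**}$ under the second
adjoint of the inclusion $V\to\fC$, with the quotient norm. By the theorems of
Goldstine and Alaoglu, $B_{\widetilde V}$ is the weak$^*$ closure of $B_V$ in
$\fC^{**}$. Clearly $(\fC^{**},\widetilde V)$ is again a pair.

\begin{lemma}\label{l:bidual}
Let $A=(\fC,V)_{\theta,2}$ and let $j:A\to\fC$ be the inclusion. Then $j^{**}$
is an isometry of $A^{**}$ onto $(\fC^{**},\widetilde V)_{\theta,2}$.
\end{lemma}

\begin{proof}
Give $\fC\oplus V$ the norm $\|h\|+t\|g\|_V$. Then $K(t,\cdot)$ is the quotient
norm defined by the surjection $(h,g)\mapsto h+g$. The second adjoint of a
quotient map is a quotient map. Hence the norm of $\fC_n^{**}$ is the norm
$k_n$ of the pair $(\fC^{**},\widetilde V)$.

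The second adjoint of the diagonal isometry
$A\to(\bigoplus\fC_n)_{\ell^2}$ is an isometry
$A^{**}\to(\bigoplus\fC_n^{**})_{\ell^2}$, and each of its coordinates is
$j^{**}$. Thus $j^{**}$ maps $A^{**}$ isometrically into
$(\fC^{**},\widetilde V)_{\theta,2}$. By \eqref{e:holder}, the inclusion
$V\to\fC$ factors boundedly through $A$, so the range of $j^{**}$ contains
$\widetilde V$. This subspace is dense by Lemma~\ref{l:interp}.
\end{proof}

\subsection{Chains of projections}

A \emph{chain} is a totally ordered set. The next lemma converts weak$^*$
approximation into norm approximation.

\begin{lemma}\label{l:chain}
Let $\cP$ be a nonempty chain of projections in a von Neumann algebra. Its
weak$^*$ closure $\overline{\cP}$ is a chain of projections, and the weak$^*$
closed convex hull of $\cP$ equals the norm closed convex hull of
$\overline{\cP}$.
\end{lemma}

\begin{proof}
For $P,Q\in\cP$ and a normal state $\omega$ we have
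$\omega((P-Q)^2)=|\omega(P-Q)|$. So a weak$^*$ convergent net in $\cP$
converges strongly, and its limit is a projection. The set of pairs $(G,H)$ of
self-adjoint elements with $G\le H$ or $H\le G$ is weak$^*$ closed. Hence
$\overline{\cP}$ is a chain.

One inclusion between the two hulls is clear. For the other, let $G$ be the
weak$^*$ limit of a net $(G_\alpha)$ of convex combinations of elements of
$\cP$, and fix $N\in\N$. Listing the projections in decreasing order, write
$G_\alpha=\int_0^1P_\alpha(s)\,ds$, where $P_\alpha:(0,1]\to\cP$ is a
nonincreasing step function. Comparison with Riemann sums gives
\[
0\le G_\alpha-\frac1N\sum_{l=1}^NP_\alpha(l/N)\le\frac1N .
\]
Along a subnet, each $P_\alpha(l/N)$ converges weak$^*$ to some
$P_l\in\overline{\cP}$. The inequalities pass to the limit, so
$\|G-N^{-1}\sum_lP_l\|\le1/N$.
\end{proof}

\section{A sufficient condition for weak amenability of $A^{**}$}
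\label{s:abstract}

\begin{theorem}\label{t:abstract}
Let $(\fC,V)$ be a pair and $0<\theta<1$, and suppose that
$A=(\fC,V)_{\theta,2}$ is a subalgebra of $\fC$. Suppose also that there are a
chain $\cP$ of projections in $\fC^{**}$, with weak$^*$ closed convex hull
$\cQ$, and a constant $M$ such that
\begin{equation}\label{e:N}
\cP\subseteq MB_{\widetilde V},\qquad
B_V\subseteq\cQ-\cQ+i(\cQ-\cQ).
\end{equation}
Then $A$ and all its even duals are Arens regular. For every $k\ge1$, the
natural homomorphism $A^{(2k)}\to\fC^{(2k)}$ is injective, and $A^{(2k)}$ is a
commutative unital Banach algebra whose involutions span a dense subspace.
Consequently $A^{(2k)}$ is $n$-weakly amenable for every $n\ge1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the algebra $A^{**}$.} The multiplication of $A$ is bounded, by
the closed graph and uniform boundedness theorems. The map
$j^{**}:A^{**}\to\fC^{**}$ is a homomorphism for both Arens products, and it is
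injective by Lemma~\ref{l:bidual}. So the two products agree and are
commutative. From now on we identify $A^{**}$ with the subalgebra
$(\fC^{**},\widetilde V)_{\theta,2}$ of $\fC^{**}$.

\emph{Step 2: the unit ball of $\widetilde V$.} The sets $MB_{\widetilde V}$
and $\cQ-\cQ+i(\cQ-\cQ)$ are convex and weak$^*$ compact. Therefore
\eqref{e:N} gives
\begin{equation}\label{e:N2}
\overline{\cP}\subseteq\cQ\subseteq MB_{\widetilde V},\qquad
B_{\widetilde V}\subseteq\cQ-\cQ+i(\cQ-\cQ).
\end{equation}

\emph{Step 3: the involutions span.} Let $G\in\cQ$. By Lemma~\ref{l:chain}
there are convex combinations $S_N$ of elements of $\overline{\cP}$ with
$\|G-S_N\|\to0$. By \eqref{e:N2}, $\|G-S_N\|_{\widetilde V}\le2M$. Applying
\eqref{e:holder} to the pair $(\fC^{**},\widetilde V)$, we get
\[
\|G-S_N\|_\theta\le c\,(2M)^\theta\|G-S_N\|^{1-\theta}\longrightarrow0 .
\]
So the closed linear span of $\overline{\cP}$ in $A^{**}$ contains $\cQ$. By
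\eqref{e:N2} it contains $\widetilde V$, and by Lemma~\ref{l:interp} it is all
of $A^{**}$. Each $P\in\overline{\cP}$ is the average of the involutions $1$
and $2P-1$ of $A^{**}$. This proves the assertions for $k=1$.

\emph{Step 4: iteration.} Regard $\overline{\cP}$ as a chain of projections in
$\fC^{(4)}$ through the canonical embedding of $\fC^{**}$. By
Lemma~\ref{l:chain}, $\cQ$ is the \emph{norm} closed convex hull of this chain,
so it lies in its weak$^*$ closed convex hull in $\fC^{(4)}$. Hence
\eqref{e:N2} implies \eqref{e:N} for the pair $(\fC^{**},\widetilde V)$.
Together with Step~1, this shows that the new pair satisfies the hypotheses of
the theorem, and induction gives the assertions for all $k$. The last
statement follows from Lemma~\ref{l:invol}.
\end{proof}

\section{The algebras $A_\theta$ and Young's integral}\label{s:algebra}

\subsection{The algebras}

In this section and the next two, $V$ is the space of continuous functions of
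bounded variation on $\T$, with $\|g\|_V=\|g\|_\infty+\Var(g)$. Put
\[
A_\theta=(C(\T),V)_{\theta,2}\qquad(0<\theta<1),
\]
and let $e_m(t)=\exp(2\pi imt)$ for $m\in\Z$.

\begin{lemma}\label{l:algebra}
$A_\theta$ is a unital subalgebra of $C(\T)$, and
$\|ff'\|_\theta\le2\|f\|_\theta\|f'\|_\theta$. The trigonometric polynomials
are dense in $A_\theta$.
\end{lemma}

\begin{proof}
Let $f\in C(\T)$, and let $\kappa$ be the radial retraction of $\C$ onto the
closed disc of radius $\|f\|_\infty$ about $0$. It is $1$-Lipschitz, so
replacing $g\in V$ by $\kappa\circ g$ increases neither $\|f-g\|_\infty$ nor
$\|g\|_V$. Thus in the definition of $K(t,f)$ we may require
$\|g\|_\infty\le\|f\|_\infty$. If also $\|g'\|_\infty\le\|f'\|_\infty$, then
\begin{align*}
\|ff'-gg'\|_\infty&\le\|f\|_\infty\|f'-g'\|_\infty+\|f'\|_\infty\|f-g\|_\infty,\\
\|gg'\|_V&\le\|f\|_\infty\|g'\|_V+\|f'\|_\infty\|g\|_V .
\end{align*}
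Hence $K(t,ff')\le\|f\|_\infty K(t,f')+\|f'\|_\infty K(t,f)$, which gives the
product estimate.

The Fej\'er means of $g\in V$ converge to $g$ uniformly and are bounded in
$V$. By \eqref{e:holder} they converge to $g$ in $A_\theta$. Since $V$ is dense
in $A_\theta$, so are the trigonometric polynomials.
\end{proof}

\begin{lemma}\label{l:N}
The pair $(C(\T),V)$ satisfies \eqref{e:N} with $M=3$.
\end{lemma}

\begin{proof}
Identify $\T$ with $[0,1)$ as a Borel space. Let $\cP$ consist of the indicator
functions of the final segments $[t,1)$ and $(t,1)$, including the empty one.
This is a chain of projections in $C(\T)^{**}$. Each of its members is the
pointwise limit of a sequence of continuous piecewise linear functions
$\T\to[0,1]$ of variation at most $2$. By dominated convergence the sequence
converges weak$^*$, so $\cP\subseteq3B_{\widetilde V}$.

Let $h:[0,1)\to[0,1]$ be nondecreasing. The sets $\{h\ge l/N\}$ are final
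segments, and
\[
\Bigl\|h-\frac1N\sum_{l=1}^N1_{\{h\ge l/N\}}\Bigr\|_\infty\le\frac1N .
\]
Thus $h\in\cQ$. If $g\in B_V$ is real, then on $[0,1)$ it is the difference of
two such functions: one is $g(0)^+$ plus the positive variation of $g$ on
$[0,t]$, and the other is $g(0)^-$ plus the negative variation. For complex
$g\in B_V$, apply this to the real and imaginary parts.
\end{proof}

\subsection{The derivation}

For $g,h\in V$ define the Stieltjes integral
\[
\phi(g,h)=\int_\T h\,dg .
\]
For continuous functions of bounded variation we have
$d(g_1g_2)=g_1\,dg_2+g_2\,dg_1$. Consequently
\begin{equation}\label{e:cocycle}
\phi(g_1g_2,h)=\phi(g_2,hg_1)+\phi(g_1,g_2h),\qquad\phi(g,h)=-\phi(h,g).
\end{equation}
The obvious estimate and the second identity give
\begin{equation}\label{e:two}
|\phi(g,h)|\le\|g\|_V\|h\|_\infty,\qquad|\phi(g,h)|\le\|g\|_\infty\|h\|_V .
\end{equation}
We split both arguments into scales, and for each pair of scales we use the
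better of these two bounds.

\begin{proposition}\label{p:young}
$|\phi(f,f')|\le216\,\|f\|_{1/2}\|f'\|_{1/2}$ for all $f,f'\in V$.
\end{proposition}

\begin{proof}
\emph{Splitting.} Take $\theta=1/2$, choose $(g_m)$ for $f$ as in
\eqref{e:gm}, and write $k_m=k_m(f)$. Put $f_0=g_0$ and $f_m=g_m-g_{m-1}$ for
$m\ge1$. From \eqref{e:gm} and $K(2t,f)\le2K(t,f)$ we get
\[
\|f_m\|_\infty\le6\cdot2^{-m/2}k_m,\qquad\|f_m\|_V\le6\cdot2^{m/2}k_m
\qquad(m\ge0).
\]
Define $g'_l$, $f'_l$ and $k'_l$ from $f'$ in the same way.

\emph{One pair of scales.} Use the first bound in \eqref{e:two} if $m\le l$
and the second if $m>l$. In both cases
\[
|\phi(f_m,f'_l)|\le36\cdot2^{-|m-l|/2}k_mk'_l .
\]

\emph{Summation.} Since $\sum_{r\in\Z}2^{-|r|/2}<6$, the Cauchy--Schwarz
inequality along each diagonal $m-l=r$ gives
\[
|\phi(g_m,g'_l)|\le216\,\|f\|_{1/2}\|f'\|_{1/2}\qquad(m,l\ge0).
\]
By Lemma~\ref{l:interp}, $g_m\to f$ and $g'_l\to f'$ uniformly. Let first
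$m\to\infty$, using the second bound in \eqref{e:two}, and then $l\to\infty$,
using the first.
\end{proof}

\section{The counterexample}\label{s:counter}

\begin{theorem}\label{t:counter}
Let $1/2\le\theta<1$ and $A=A_\theta$. Then $A$ is a separable, unital, Arens
regular Banach function algebra, and it is not $n$-weakly amenable for any odd
$n$. Each $A^{(2k)}$, $k\ge1$, is $n$-weakly amenable for every $n\ge1$. In
particular, $A^{**}$ is weakly amenable and $A$ is not.
\end{theorem}

\begin{proof}
\emph{The higher duals.} By Lemma~\ref{l:algebra}, $A$ is a separable unital
Banach function algebra. By Lemma~\ref{l:N}, Theorem~\ref{t:abstract} applies.
It gives Arens regularity and the assertion about $A^{(2k)}$.

\emph{The algebra itself.} We have $\|\cdot\|_{1/2}\le\|\cdot\|_\theta$, and
$V$ is dense in $A$. By Proposition~\ref{p:young}, $\phi$ extends to a bounded
bilinear form on $A$. The identities \eqref{e:cocycle} persist by continuity.
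The first of them says that
\[
D:A\to A^*,\qquad\langle Df,h\rangle=\phi(f,h),
\]
is a derivation. It is nonzero, because $\langle De_1,e_{-1}\rangle=2\pi i$.

For odd $n$, the canonical embedding $A^*\to A^{(n)}$ is a bimodule map, so $D$
is also a nonzero derivation into $A^{(n)}$. As $A$ is commutative, $A^{(n)}$
is symmetric, and the only inner derivation into it is zero.
\end{proof}

\begin{remark}\label{r:final}
(a) \emph{Where lifting fails.} For odd $n$, the map
$D^{**}:A^{**}\to(A^{(n)})^{**}$ is a nonzero derivation for the actions
\eqref{e:arens}. By Lemma~\ref{l:invol} these actions are not symmetric. The
same space, regarded as the $n$th dual module of the commutative algebra
$A^{**}$, is symmetric. So the two module structures differ. Lemma~\ref{l:invol}
also shows that no other lifting can work, since $D$ does not extend to a
derivation of $A^{**}$ into \emph{any} symmetric unital module. In particular,
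the statement of~\cite{BV} quoted in the introduction fails for
$n=3,5,\dots$.

(b) \emph{$D$ is not weakly compact}, in agreement with~\cite{DRV}. Suppose it
were. For an involution $u\in A^{**}$, the element $y=D^{**}u$ would lie in
$A^*$. Then \eqref{e:central} would give $2u\cdot y=D^{**}(u^2)=0$, so $y=0$.
Since the involutions span, $D^{**}$ would vanish.

(c) \emph{Cyclic derivations.} By \eqref{e:cocycle},
$\langle Df,h\rangle=-\langle Dh,f\rangle$. So cyclic amenability, which asks
only that derivations with this property be inner, does not pass from $A^{**}$
to $A$ either.
\end{remark}

\section{Positive results}\label{s:positive}

\subsection{Derivations into $C(K)$-modules}

The following proof adapts the averaging in the proof
of~\cite[Theorem~3.1]{DKO}.

\begin{proof}[Proof of Theorem~\ref{ti:positive}]
Let $D:A\to X$ be a derivation and fix $\lambda\in X^*$. We show that
$\lambda\circ D=0$.

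\emph{Step 1: the second adjoint.} Put $\fM=C(K)^{**}$, and write
$\widehat F=\pi^{**}F$ for $F\in A^{**}$. Regard $X$ as a symmetric
$C(K)$-bimodule. By \eqref{e:arens}, $X^{**}$ is a unital Banach
$\fM$-bimodule, and
\begin{equation}\label{e:lift}
D^{**}(F\ar G)=\widehat F\cdot D^{**}G+D^{**}F\cdot\widehat G
\qquad(F,G\in A^{**}).
\end{equation}

\emph{Step 2: averaging.} Let $U$ be the group of involutions of $\fM$. Its
elements have norm one, and they span a dense subspace by the spectral
theorem. Since $U$ is abelian, there is an invariant mean $\Mean$ on
$\ell^\infty(U)$. Define a bounded functional $\Lambda$ on $X^{**}$ by
\[
\Lambda(\Phi)=\Mean\bigl(u\mapsto\langle u\cdot\Phi\cdot u,\lambda\rangle\bigr).
\]
For $v\in U$, invariance gives $\Lambda(v\cdot\Phi\cdot v)=\Lambda(\Phi)$.
Replacing $\Phi$ by $\Phi\cdot v$ we get
$\Lambda(v\cdot\Phi)=\Lambda(\Phi\cdot v)$. By linearity and continuity,
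\begin{equation}\label{e:trace}
\Lambda(H\cdot\Phi)=\Lambda(\Phi\cdot H)\qquad(H\in\fM,\ \Phi\in X^{**}).
\end{equation}

\emph{Step 3: $\Lambda$ extends $\lambda$.} For $x\in X$ and $u\in U$,
\eqref{e:central} gives $u\cdot x\cdot u=u\cdot(u\cdot x)=x$. Hence
$\Lambda(x)=\lambda(x)$.

\emph{Step 4: a derivation on $A^{**}$.} Define $\Delta:A^{**}\to(A^{**})^*$
by $\langle\Delta F,G\rangle=\Lambda(D^{**}F\cdot\widehat G)$. By
\eqref{e:lift} and \eqref{e:trace},
\begin{align*}
\langle\Delta(F\ar F'),G\rangle
&=\Lambda(\widehat F\cdot D^{**}F'\cdot\widehat G)
+\Lambda(D^{**}F\cdot\widehat{F'}\widehat G)\\
&=\langle\Delta F',G\ar F\rangle+\langle\Delta F,F'\ar G\rangle .
\end{align*}
So $\Delta$ is a derivation, and by hypothesis it is inner. An inner derivation
into the dual of a unital algebra satisfies $\langle\Delta F,1\rangle=0$ for all
$F$. For $a\in A$ we conclude from Step~3 that
$\lambda(Da)=\Lambda(Da)=\langle\Delta a,1\rangle=0$.
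\end{proof}

For example, $g\mapsto dg$ is a nonzero derivation from $V$ into the
$C(\T)$-module of measures, so $V^{**}$ is not weakly amenable. The theorem
also shows that the derivation of Theorem~\ref{t:counter} does not factor
through a derivation into a $C(\T)$-module.

\begin{corollary}\label{c:even}
For $0<\theta<1$, the algebra $A_\theta$ is $n$-weakly amenable for every even
$n\ge2$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{l:algebra} and~\ref{l:N} and Theorem~\ref{t:abstract},
$A_\theta^{**}$ is weakly amenable, and the bimodule map
$j^{(n)}:A_\theta^{(n)}\to C(\T)^{(n)}$ is injective. If
$D:A_\theta\to A_\theta^{(n)}$ is a derivation, then $j^{(n)}D=0$ by
Theorem~\ref{ti:positive}. Hence $D=0$.
\end{proof}

Theorem~\ref{t:counter} and Corollary~\ref{c:even} together prove
Theorem~\ref{ti:counter}.

\subsection{The threshold}

The next argument is the one used for Beurling and Lipschitz algebras
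in~\cite{BCD}.

\begin{proposition}\label{p:threshold}
$A_\theta$ is weakly amenable if and only if $\theta<1/2$.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{t:counter}. Let $\theta<1/2$, and let
$D:A_\theta\to A_\theta^*$ be a derivation. Then $De_m=me_{m-1}\cdot De_1$ for
all $m\in\Z$. By \eqref{e:holder}, $\|e_m\|_\theta\le c(1+2\pi|m|)^\theta$. So
for $h\in A_\theta$ and $m\to+\infty$,
\[
m\,|\langle De_1,h\rangle|=|\langle De_m,e_{1-m}h\rangle|=O(m^{2\theta}).
\]
Thus $De_1=0$, and $D$ vanishes on all trigonometric polynomials. By
Lemma~\ref{l:algebra}, $D=0$.
\end{proof}

\section{A triangular algebra}\label{s:triangular}

Let $L^\infty$ and $L^1$ be the spaces over $[0,1]$ with Lebesgue measure, and
consider the Banach algebra of matrices
\[
\cT=\begin{pmatrix}L^\infty&L^1\\0&\C\end{pmatrix}.
\]
Derivations of triangular algebras are governed by module maps on the corner,
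as shown by Forrest and Marcoux~\cite{FM}; we repeat their reduction in Step~1
below. The module map in Step~4 is an analogue of the operator
of~\cite{DKO}. It sends a positive functional to a disjoint one that the
acting algebra cannot distinguish from it.

\begin{theorem}\label{t:triangular}
The algebra $\cT$ is $n$-weakly amenable for $n=2$ and for all odd $n$, but it
is not $4$-weakly amenable.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to module maps.} Let $p$ and $q$ be the upper and
lower diagonal units, and let $Y=\cT^{(n)}$, $n\ge1$. The diagonal subalgebra
$S=L^\infty\oplus\C$ is a commutative $C^*$-algebra, so every derivation from
$S$ into a dual bimodule is inner~\cite{Jo}. After subtracting an inner
derivation, we may therefore assume that a given derivation $\cT\to Y$ vanishes
on $S$. It is then determined by its restriction to $L^1=p\cT q$, which is a
bounded left $L^\infty$-module map
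\[
\Theta:L^1\to pYq .
\]
Conversely, every such $\Theta$ defines a derivation vanishing on $S$, because
$\Theta(x)\cdot x'=0=x\cdot\Theta(x')$ for $x,x'\in L^1$.

For odd $n$ we have $pYq=0$, since $q\cT^{(n-1)}p=0$. This settles the odd
case. For even $n$ we have $pYq=(L^1)^{(n)}$.

\emph{Step 2: inner derivations.} Let $n$ be even, and suppose that the
derivation given by $\Theta$ is implemented by $y\in Y$. Then $y$ commutes with
$p$, so $y=F+\gamma q$ with $F\in(L^\infty)^{(n)}$ and $\gamma\in\C$. Hence
\[
\Theta(x)=\gamma x-m_x^{(n)}F,\qquad\text{where }m_x:L^\infty\to L^1,\quad
m_x(a)=ax .
\]
The operator $m_x$ factors through the Hilbert space $L^2(|x|\,dt)$, so its
$n$th adjoint $m_x^{(n)}$ takes values in the canonical copy of $L^1$. Thus
$\Theta(L^1)\subseteq L^1$.

\emph{Step 3: $n=2$.} Put $\Phi=\Theta(1)\in(L^\infty)^*$. For
$a\in L^\infty$,
\[
|\Phi(a)|\le\|a\cdot\Phi\|=\|\Theta(a)\|\le\|\Theta\|\,\|a\|_1 .
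\]
So $\Phi$ is given by some $h\in L^\infty$, and $\Theta(x)=hx$ for all
$x\in L^1$. This derivation is implemented by the element $-h$ of the upper
corner.

\emph{Step 4: $n=4$.} Put $\fM=(L^\infty)^{**}$, so that $(L^1)^{(4)}=\fM^*$.
Integration defines a normal state $\mu$ on $\fM$. Let $z\in\fM$ be its
support projection. Every element of $L^1$ vanishes at $1-z$.

Let $\chi$ be a character of $L^\infty$, and let $e_\chi\in\fM$ be its support,
a minimal projection. We have $e_\chi\le1_B$ for sets $B$ of arbitrarily small
measure. Therefore $\mu(e_\chi)=0$, that is, $e_\chi\le1-z$. It follows that the
$*$-homomorphism $a\mapsto(1-z)a$ is injective on $L^\infty$. So
$(1-z)a\mapsto\int a$ is a state on $(1-z)L^\infty$, and by the Hahn--Banach
theorem it extends to a state on $(1-z)\fM$. We obtain a state $\Phi$ on $\fM$
with
\[
\Phi(1-z)=1,\qquad\Phi(a)=\int_0^1a\,dt\quad(a\in L^\infty).
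\]
Since $\fM$ is commutative, $\|a\cdot\Phi\|\le\Phi(|a|)=\|a\|_1$. Thus
$a\mapsto a\cdot\Phi$ extends to a bounded module map $\Theta:L^1\to\fM^*$. As
$\Theta(1)=\Phi\notin L^1$, Step~2 shows that the corresponding derivation is
not inner.
\end{proof}

\section{Open problems}\label{s:problems}

\begin{problem}
Let $A$ be a uniform algebra, or more generally a closed algebra of operators
on a Hilbert space, with $A^{**}$ weakly amenable. Is $A$ weakly amenable? For
uniform algebras, Theorem~\ref{ti:positive} excludes only the derivations that
factor through $C(K)$-modules.
\end{problem}

\begin{problem}
Does weak amenability pass from $A^{**}$ to $A$ when $A$ is weakly sequentially
complete? The algebras $A_\theta$ are not weakly sequentially complete: the
sequences in the proof of Lemma~\ref{l:N} are weakly Cauchy in $A_\theta$, and
their limits include discontinuous functions.
\end{problem}

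\end{document}
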